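\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\def\Sym{{\rm{Sym}}}
\def\AA{{\mathbb{A}}}
\def\ZZ{{\mathbb{Z}}}
\def\RR{{\mathbb{R}}}
\def\QQ{{\mathbb{Q}}}
\def\kk{{\Bbbk}}
\def\Gr{{\widehat{\rm Gr}}}
\def\Waf{{W_{\rm aff}}}
\def\Wex{{\widehat{W}}}
\def\B{{\mathcal{B}}}
\def\F{{\mathcal{F}}}
\def\K{{\mathcal{K}}}
\def\Baf{{\mathcal{B}_{\rm aff}}}
\begin{document}
\title{Restricted affine nil-Hecke algebras and braided differential structure
on finite quotients of affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We determine the image of the affine nil-Coxeter algebra in the
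Nichols-Woronowicz algebra of the affine roots modulo $N,$ for every
irreducible root system, every $N$ and every field. The kernel is generated by
explicit normal elements, one for each fundamental coweight. The image is a
Frobenius algebra with a basis described by the alcoves in a box. For $N=1$ it is
the subalgebra of the Nichols-Woronowicz algebra of the finite Weyl group generated by
the simple roots and the highest root. We also determine the image of the
homology of the affine Grassmannian, and deduce that the quantum multiplication table
of the flag variety is realized in an undeformed Nichols-Woronowicz algebra over a finite group.
\end{abstract}

\section*{Introduction}
The quadratic algebra ${\mathcal E}_n$ of Fomin and Kirillov \cite{FK} was introduced as a
noncommutative setting for the Schubert calculus of type $A.$ Its counterpart for a finite Weyl
group $W$ is the Nichols-Woronowicz algebra $\B_W,$ which has one generator $[\alpha]$ for each
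positive root \cite{MS}, \cite{Ba}. Bazlov \cite{Ba} found two subalgebras of dimension $|W|$ in $\B_W.$
The Dunkl elements generate the cohomology ring of the flag variety, and the simple roots generate the
nil-Coxeter algebra.

The algebra $\B_W$ itself is much larger. For the symmetric group $S_n$ with $n\geq 6$ it has recently been
shown to be infinite-dimensional \cite{AAHLRV}. It is therefore natural to ask which of its subalgebras can
be described completely. Blasiak, Liu and M\'esz\'aros \cite{BLM} studied this question in
${\mathcal E}_n.$ One of their main results is a presentation of the subalgebra generated by the cycle
$[12],[23],\ldots,[n1].$ It is a quotient of the \emph{affine} nil-Coxeter algebra of type $A_{n-1},$ and
has dimension $n!\,(n-1)!.$

Kirillov and Maeno \cite{KM} attached a Nichols-Woronowicz algebra $\Baf$ to the affine roots of any type.
They proved that the affine nil-Coxeter algebra $\AA_0$ embeds in $\Baf,$ and hence so does the homology of the
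affine Grassmannian $\Gr.$ They also constructed a projection $\Baf\rightarrow\B_W.$ This projection is the
case $N=1$ of a family of projections $\Baf\rightarrow\B_N,$ obtained by reducing the affine roots
modulo $N.$ The algebra $\B_N$ is finitely generated and is defined over the finite group
$W\ltimes Q^{\vee}/NQ^{\vee},$ where $Q^\vee$ is the coroot lattice.

Our purpose is to determine exactly what survives of the affine Schubert calculus in $\B_N.$
Let $r$ be the rank, $m_1,\ldots,m_r$ the exponents and $f$ the index of connection, and write the sum of the
positive roots as $h_1\alpha_1+\cdots+h_r\alpha_r.$ Our main result, Theorem \ref{main}, states that the kernel of
$\AA_0\rightarrow \B_N$ is generated by $r$ elements of degrees $Nh_1,\ldots,Nh_r.$ Up to a factor of length zero,
each of them is the sum of a $W$-orbit of translations. The image has Hilbert series and dimension
\[ \prod_{i=1}^r\frac{[m_i+1]\,[Nh_i]}{[m_i]} \qquad \textrm{and} \qquad \frac{N^r|W|^2}{f}, \]
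where $[m]=1+t+\cdots+t^{m-1}.$ The result holds over any field, and the two root lengths may have different
periods. Letting $N$ grow, one recovers the embedding theorem of \cite{KM}. For $N=1$ one obtains the
Nichols-Woronowicz form of the theorem of \cite{BLM} on cycles, now for all root systems. For instance, the
simple roots and the highest root of $E_8$ generate a Frobenius subalgebra of $\B_W$ of dimension $|W|^2.$

Peterson \cite{Pe} identified the equivariant homology of $\Gr$ with a centralizer in the affine
nil-Hecke algebra. We show in Theorem \ref{pontryagin} that this description passes to the restricted algebra.
The Schubert classes in a box remain linearly independent, and all the others vanish.
By the theorem of Peterson and Lam-Shimozono \cite{LS}, a single algebra $\B_N$ then carries all the
three-point genus zero Gromov-Witten invariants of the flag variety, with no deformation of the relations.
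In this model the Schubert classes are nonnegative combinations of monomials in the generators. The corresponding
property for the Dunkl elements, conjectured in \cite{FK}, has been disproved by Lee \cite{Lee}.

The shape of the relations in type $A$ for $N=1,$ and the strategy of detecting minimal coset representatives by
braided derivations, come from \cite{BLM}. Orbit sums of translations appear in \cite{Pe} and \cite{La} as
Schubert classes, and the center of $\AA_0$ in type $A$ is studied by Benson and Lim \cite{BL}. What makes
a uniform argument possible is the geometry of the box. Its alcoves have distinct degrees in the finite group, and no
wall in its interior is congruent to a simple root of $W.$ We do not determine the whole of $\B_N,$ and we
do not obtain a combinatorial rule for the Gromov-Witten invariants.

\section{Affine nil-Coxeter algebra}
We work over an arbitrary field $\kk$ until the end of Section 3.
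Let $\Delta$ be an irreducible reduced root system with positive roots $\Delta_+,$ simple roots
$\alpha_1,\ldots,\alpha_r$ and highest root $\theta.$ Let $Q^{\vee}\subset P^{\vee}$ be the coroot and
coweight lattices, $f=[P^{\vee}:Q^{\vee}],$ and let $\omega_1,\ldots,\omega_r$ be the fundamental coweights.
We put $2\rho=\sum_{\alpha\in\Delta_+}\alpha$ and $h_i=\langle\omega_i,2\rho\rangle.$

An affine root is a function $a=\alpha+k$ on $P^{\vee}\otimes\RR,$ with $\alpha\in\Delta$ and $k\in\ZZ.$
We write $\bar a=\alpha,$ denote the zero set of $a$ by $H_a,$ and put $s_a(p)=p-a(p)\alpha^{\vee}.$
The group $\Wex=W\ltimes P^{\vee}$ acts on the affine roots by $(xa)(p)=a(x^{-1}p).$ For the translation $t_\mu$
this gives $t_{\mu}a=a-\langle\mu,\bar a\rangle.$

Let $C$ be the open dominant chamber and $A^{\circ}\subset C$ the fundamental alcove. We write $a>0$ if $a$ is
positive on $A^{\circ}.$ The simple affine roots are $a_0=1-\theta$ and $a_i=\alpha_i,$ $1\leq i\leq r.$
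The reflections $s_i=s_{a_i}$ are Coxeter generators of $\Waf=W\ltimes Q^{\vee}.$
For $x\in\Wex$ we put $A_x=x^{-1}(A^{\circ}).$ The length $l(x)$ is the number of hyperplanes $H_a$ separating
$A^{\circ}$ from $A_x.$ In particular,
\begin{equation}\label{translation}
l(t_{\mu})=\sum_{\alpha\in\Delta_+}|\langle\mu,\alpha\rangle| .
\end{equation}
The elements of length zero form a group $\Omega,$ and $\Wex=\Omega\ltimes\Waf.$
For an affine root $b>0,$ we have $l(xs_b)<l(x)$ if and only if $xb<0.$

\begin{dfn}
The algebra $\widehat{\AA}_0$ has a $\kk$-basis $\{\tau_x\}_{x\in\Wex},$ with $\tau_x\tau_y=\tau_{xy}$ if
$l(xy)=l(x)+l(y),$ and $\tau_x\tau_y=0$ otherwise. The affine nil-Coxeter algebra $\AA_0$ is the
subalgebra spanned by the $\tau_x$ with $x\in\Waf.$
\end{dfn}

The algebra $\AA_0$ is generated by $\tau_i=\tau_{s_i},$ $0\leq i\leq r,$ subject to $\tau_i^2=0$ and the braid
relations. It is graded by the length and by $\Waf.$

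For a dominant coweight $\lambda,$ all the translations $t_{-\mu},$ $\mu\in W\lambda,$ lie in one coset
$\pi_{\lambda}\Waf$ with $\pi_{\lambda}\in\Omega.$ We define
\[ z_{\lambda}:=\sum_{\mu\in W\lambda}\tau_{t_{-\mu}}\in\widehat{\AA}_0,\qquad
\zeta_{\lambda}:=\tau_{\pi_{\lambda}}^{-1}z_{\lambda}\in\AA_0 . \]
These elements have degree $\langle\lambda,2\rho\rangle.$

\begin{lem}\label{central}
The element $z_{\lambda}$ is central in $\widehat{\AA}_0,$ and $\zeta_{\lambda}\AA_0=\AA_0\zeta_{\lambda}.$
\end{lem}
{\it Proof.} Let $w$ be the image of $x\in\Wex$ in $W.$ Then $xt_{\mu}=t_{w\mu}x,$ and $l(t_{\mu})=l(t_{w\mu})$ by
(\ref{translation}). Hence $\tau_x\tau_{t_{\mu}}=\tau_{t_{w\mu}}\tau_x.$ Summing over an orbit gives the first
assertion. The second follows because conjugation by $\tau_{\pi_{\lambda}}$ preserves $\AA_0.$ \hfill$\Box$
\medskip

Let $Y=\{y\in\Waf \mid A_y\subset C\}$ be the set of minimal length representatives of $\Waf/W.$
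The products $\tau_y\tau_v,$ with $y\in Y$ and $v\in W,$ form a basis of $\AA_0.$ We filter $\AA_0$ by the left ideals
\[ \F^m:={\rm span}\{\tau_y\tau_v \mid y\in Y,\ v\in W,\ l(v)\geq m\}. \]
Note that $\AA_0\tau_v\subset\F^{l(v)}$ for $v\in W,$ and that $\F^1=\sum_{i=1}^r\AA_0\tau_i.$
We denote by $\xi_x$ the class of $\tau_x$ in $M:=\AA_0/\F^1.$ The $\xi_y$ with $y\in Y$ form a basis of $M,$ and
$\xi_x=0$ for $x\notin Y.$

\begin{dfn}
A \emph{period} is a $W$-invariant function $N:\Delta\rightarrow\ZZ_{>0},$ $\alpha\mapsto N_{\alpha},$ such that
$N_{\alpha}\langle\alpha^{\vee},\beta\rangle\in N_{\beta}\ZZ$ for all $\alpha,\beta\in\Delta.$
\end{dfn}

Every positive constant is a period. Fix a period $N$ and put $N_i=N_{\alpha_i}.$ We shall use the lattices
and the finite group
\[ \Lambda:=\bigoplus_{i=1}^r\ZZ N_i\omega_i,\qquad
\Lambda_0:=\sum_{\alpha\in\Delta}\ZZ N_{\alpha}\alpha^{\vee},\qquad \Gamma_N:=W\ltimes (Q^{\vee}/\Lambda_0). \]
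The \emph{box} of period $N$ is the open parallelepiped
\[ \Pi_N:=\{p\in P^{\vee}\otimes\RR \mid 0<\alpha_i(p)<N_i,\ 1\leq i\leq r\}. \]
We put $Y_N:=\{y\in\Waf\mid A_y\subset\Pi_N\}.$ This is a finite subset of $Y$ containing $1.$

\begin{lem}\label{box}
$(1)$ The lattice $\Lambda$ is $W$-stable and contains $\Lambda_0.$ We have
$\langle\mu,\alpha\rangle\in N_{\alpha}\ZZ$ for all $\mu\in\Lambda$ and $\alpha\in\Delta.$ \\
$(2)$ Distinct elements of $Y_N$ have distinct images in $\Gamma_N.$ \\
$(3)$ We have
\[ \sum_{y\in Y_N}t^{l(y)}=\prod_{i=1}^r\frac{1-t^{N_ih_i}}{1-t^{m_i}},\qquad
|Y_N|=\frac{|W|}{f}\prod_{i=1}^rN_i . \]
\end{lem}
{\it Proof.} $(1)$ The definition of a period gives $N_{\alpha}\alpha^{\vee}\in\Lambda.$
Since $s_i(N_j\omega_j)=N_j\omega_j-\delta_{ij}N_i\alpha_i^{\vee},$ the lattice $\Lambda$ is $W$-stable.
For $\alpha=w\alpha_i$ we get $\langle\mu,\alpha\rangle=\langle w^{-1}\mu,\alpha_i\rangle\in N_i\ZZ.$

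$(2)$ If $y,y'\in Y_N$ have the same image, then $A_{y'}=A_y+\mu$ for some $\mu\in\Lambda_0.$
The number $\langle\mu,\alpha_i\rangle$ is a multiple of $N_i$ of absolute value less than $N_i.$ Hence $\mu=0.$

$(3)$ The chamber $C$ is tiled by the translates $\Pi_N+\lambda,$ with $\lambda\in\Lambda$ dominant. Translation by
$\lambda$ increases the length of an alcove in $C$ by $\langle\lambda,2\rho\rangle.$ The first formula therefore follows from
Bott's formula $\sum_{y\in Y}t^{l(y)}=\prod_i(1-t^{m_i})^{-1}$ \cite{Bo1}. For the second, normalize the volume so that
$P^{\vee}$ has covolume $1.$ Then $\Pi_N$ has volume $\prod_iN_i$ and an alcove has volume $f/|W|.$ \hfill$\Box$

\begin{dfn}
Let $J_N$ be the two-sided ideal of $\AA_0$ generated by the $r$ elements $\zeta_{N_i\omega_i},$ $1\leq i\leq r.$ We call
$\AA_0/J_N$ the \emph{restricted affine nil-Coxeter algebra} of period $N.$
\end{dfn}

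\begin{prop}\label{span}
If $y\in Y\setminus Y_N,$ then $\tau_y\in J_N+\F^1.$ The algebra $\AA_0/J_N$ is spanned by the elements
$\tau_y\tau_v$ with $y\in Y_N$ and $v\in W.$
\end{prop}
{\it Proof.} Let $y\in Y\setminus Y_N.$ There is an $i$ such that $A_y\subset C+\lambda$ for $\lambda=N_i\omega_i.$
Put $x=yt_{\lambda}\in\Wex.$ Then $A_x=A_y-\lambda\subset C,$ so $l(y)=l(x)+\langle\lambda,2\rho\rangle.$ This means that
$\tau_x\tau_{t_{-\lambda}}=\tau_y.$

If $\mu\in W\lambda$ is different from $\lambda,$ then $\langle\mu,\alpha_j\rangle<0$ for some $j\geq1.$ In this case
$t_{-\mu}a_j<0,$ so $\tau_{t_{-\mu}}\in\widehat{\AA}_0\tau_j.$ Therefore
\[ \tau_{x\pi_{\lambda}}\zeta_{\lambda}=\tau_xz_{\lambda}\equiv\tau_y \pmod{\F^1}. \]
Since $x\pi_{\lambda}\in\Waf,$ the left-hand side belongs to $J_N.$ This proves the first assertion.
It follows that
\begin{equation}\label{straighten}
\tau_y\tau_v\in J_N+\F^{l(v)+1}\qquad (y\in Y\setminus Y_N,\ v\in W).
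\end{equation}
As $\F^m=0$ for $m>|\Delta_+|,$ the second assertion follows by descending induction on $l(v).$ \hfill$\Box$

\section{Nichols-Woronowicz algebra for affine roots modulo $N$}
For affine roots $a$ and $b,$ we write $a\equiv b$ if $\bar a=\bar b$ and $a-b\in N_{\bar a}\ZZ.$
The group $\Wex$ preserves this relation. By Lemma \ref{box}\,(1), the translations by $\Lambda$ act trivially on the
congruence classes. Since $s_{a+k}=t_{-k\bar a^{\vee}}s_a,$ the image of $s_a$ in $\Gamma_N$ depends only on the class of $\pm a.$

Let $V_N$ be the vector space spanned by symbols $[a],$ subject to $[-a]=-[a]$ and to $[a]=[b]$ for $a\equiv b.$
It is a Yetter-Drinfeld module over $\Gamma_N,$ with $g[a]=[ga]$ and with $[a]$ in degree $s_a.$
Its braiding is
\[ \psi([a]\otimes[b])=[s_ab]\otimes[a]. \]
Let $\psi_i$ denote $\psi$ applied to the factors $i$ and $i+1$ of $V_N^{\otimes n}.$ The Woronowicz symmetrizer $\sigma_n$
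is the sum, over all permutations in $S_n,$ of the products of the $\psi_i$ along a reduced word.

\begin{dfn}
The Nichols-Woronowicz algebra of period $N$ is
\[ \B_N:=\bigoplus_{n\geq0}V_N^{\otimes n}/{\rm Ker}(\sigma_n). \]
\end{dfn}

The algebra $\B_N$ is graded by $\ZZ$ and by $\Gamma_N.$ An element will be called homogeneous if it is
homogeneous for both gradings. The same construction without the congruence gives the algebra $\Baf$ of \cite{KM}, whose
generator $[\alpha,k]$ is our $[\alpha-k].$ For $N=1$ we have $\Gamma_N=W$ and $\B_N=\B_W.$ The evident maps of
braided vector spaces induce surjections $\Baf\rightarrow\B_N\rightarrow\B_W.$

Put $\varepsilon(a,b)=1$ if $a\equiv b,$ $\varepsilon(a,b)=-1$ if $a\equiv-b,$ and $\varepsilon(a,b)=0$ otherwise.
For an affine root $a,$ define an operator $d_a$ on the tensor algebra of $V_N$ by
\begin{equation}\label{leibniz}
d_a(1)=0,\qquad d_a[b]=\varepsilon(a,b),\qquad d_a(FG)=(d_{ga}F)\,G+F\,(d_aG),
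\end{equation}
where $G$ has $\Gamma_N$-degree $g.$ The following criterion is standard, see \cite{Ba}. We include the proof in order to
fix the conventions.

\begin{lem}\label{criterion}
The operators $d_a$ descend to $\B_N.$ A homogeneous element of $\B_N$ of positive degree vanishes if and only if
it is annihilated by every $d_a.$
\end{lem}
{\it Proof.} We have
\[ \sigma_n=({\rm id}\otimes\sigma_{n-1})(1+\psi_1+\psi_1\psi_2+\cdots+\psi_1\cdots\psi_{n-1}). \]
The operator $\psi_1\cdots\psi_{j-1}$ sends a monomial $[c_1]\cdots[c_n]$ to the tensor product of
$[s_{c_1}\cdots s_{c_{j-1}}c_j]$ and the monomial with $[c_j]$ deleted. If $g=s_{c_1}\cdots s_{c_n},$ then
\[ s_{c_1}\cdots s_{c_{j-1}}c_j=-g\,s_{c_n}\cdots s_{c_{j+1}}c_j. \]
Comparing with (\ref{leibniz}), we find for $F\in V_N^{\otimes n}$ of $\Gamma_N$-degree $g$ that
\[ \sigma_n(F)=-\sum_a[ga]\otimes\sigma_{n-1}(d_aF), \]
where $[a]$ runs over a basis of $V_N$ consisting of symbols. Both assertions follow. \hfill$\Box$

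\begin{prop}\label{hom}
There is an algebra homomorphism $\varphi_N:\AA_0\rightarrow\B_N$ with $\varphi_N(\tau_i)=[a_i],$ $0\leq i\leq r.$
It intertwines $d_a$ with the operator on $\AA_0$ given by
\begin{equation}\label{bruhat}
d_a\tau_x=\sum_{b>0,\ l(xs_b)=l(x)-1}\varepsilon(a,b)\,\tau_{xs_b},
\end{equation}
and this operator satisfies the Leibniz rule in $(\ref{leibniz}).$
\end{prop}
{\it Proof.} Define $d_a$ on the free algebra on $\tau_0,\ldots,\tau_r$ by the rules (\ref{leibniz}), with $\tau_i$ in place
of $[a_i].$ Explicitly,
\[ d_a(\tau_{i_1}\cdots\tau_{i_l})=\sum_{j=1}^l\varepsilon(a,b_j)\,
\tau_{i_1}\cdots\tau_{i_{j-1}}\tau_{i_{j+1}}\cdots\tau_{i_l},\qquad b_j=s_{i_l}\cdots s_{i_{j+1}}a_{i_j}. \]
We get $d_a(\tau_i^2)=0,$ so $[a_i]^2=0$ by Lemma \ref{criterion}.

Next let $u$ and $u'$ be the two sides of a braid relation. Deleting an interior letter of $u$ or $u'$ produces a square.
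Deleting the first letter of $u$ gives the same word as deleting the last letter of $u'.$ The two corresponding roots $b_j$
agree, both being the simple root attached to the last letter of $u'.$ The same holds with $u$ and $u'$ exchanged.
Thus $d_a(u-u')$ lies in the ideal generated by the $\tau_i^2.$

It follows that $d_a$ descends to $\AA_0,$ and by Lemma \ref{criterion} that the braid relations hold in $\B_N.$
For a reduced word of $x,$ the $b_j$ are exactly the positive roots $b$ with $xb<0,$ and deleting the $j$-th letter gives
$xs_{b_j}.$ This yields (\ref{bruhat}). \hfill$\Box$
\medskip

We put $I_N:={\rm Ker}(\varphi_N).$ This ideal is graded by the length and by $\Gamma_N,$ and it is stable under all the $d_a.$

\begin{prop}\label{relations}
For every dominant $\lambda\in\Lambda,$ we have $d_a\zeta_{\lambda}=0$ for all $a.$ If $\lambda\neq0,$ then
$\zeta_{\lambda}\in I_N.$ In particular $J_N\subset I_N.$
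\end{prop}
{\it Proof.} Formula (\ref{bruhat}) defines $d_a$ on $\widehat{\AA}_0$ as well, and there $d_a$ commutes with left
multiplication by $\tau_{\pi},$ $\pi\in\Omega.$ So it is enough to consider
\[ d_az_{\lambda}=\sum_{(\mu,b)}\varepsilon(a,b)\,\tau_{t_{\mu}s_b}, \]
where the sum is over the pairs with $\mu\in-W\lambda,$ $b>0$ and $l(t_{\mu}s_b)=\langle\lambda,2\rho\rangle-1.$

Given such a pair, put
\[ \alpha=\bar b,\qquad c=\langle\mu,\alpha\rangle,\qquad \mu'=\mu-c\alpha^{\vee},\qquad b'=c-b. \]
Then $\mu'\in-W\lambda,$ and $b'=-t_{\mu}b$ is positive. Since $s_{b'}=t_{c\alpha^{\vee}}s_b,$ we have
$t_{\mu'}s_{b'}=t_{\mu}s_b.$ Hence $(\mu',b')$ is again a pair in the sum. The map $(\mu,b)\mapsto(\mu',b')$ is an involution.
It has no fixed point, because $\bar{b}'=-\alpha.$ By Lemma \ref{box}\,(1), $N_{\alpha}$ divides $c,$ so $b'\equiv-b.$
The terms therefore cancel in pairs.

Finally, any two elements of $W\lambda$ are congruent modulo $\Lambda_0,$ again by Lemma \ref{box}\,(1). So
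$\zeta_{\lambda}$ is homogeneous, and Lemma \ref{criterion} applies. \hfill$\Box$

\begin{ex}
(i) (Type $A_1$) The element $\zeta_{N\omega_1}$ is the sum of the two alternating words of length $N$ in $\tau_0$ and
$\tau_1.$ \\
(ii) (Type $A_2,$ $N=1$) The generators of $J_N$ are
\[ \tau_0\tau_1+\tau_1\tau_2+\tau_2\tau_0,\qquad \tau_1\tau_0+\tau_2\tau_1+\tau_0\tau_2 . \]
Their images in $\B_W$ are the three-term relations of ${\mathcal E}_3.$ \\
(iii) (Type $C_2,$ $N=1,$ with $\alpha_1$ short) The generators of $J_N$ are
\[ \tau_0\tau_1\tau_0+\tau_0\tau_2\tau_1+\tau_1\tau_0\tau_2+\tau_2\tau_1\tau_2, \]
\[ \tau_0\tau_1\tau_2\tau_1+\tau_1\tau_0\tau_1\tau_2+\tau_2\tau_1\tau_0\tau_1+\tau_1\tau_2\tau_1\tau_0 . \]
\end{ex}

\section{Model of the restricted nil-Coxeter algebra}
We now show that there are no further relations. Let $\overline{I}_N$ be the image of $I_N$ in $M=\AA_0/\F^1.$

\begin{lem}\label{key}
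The space $\overline{I}_N$ is spanned by the $\xi_y$ with $y\in Y\setminus Y_N.$
\end{lem}
{\it Proof.} By Propositions \ref{span} and \ref{relations}, these elements belong to $\overline{I}_N.$
The space $\overline{I}_N$ is $\Gamma_N$-graded, and the elements of $Y_N$ have distinct degrees by Lemma \ref{box}\,(2).
It therefore suffices to show that $\xi_y\notin\overline{I}_N$ for every $y\in Y_N.$

Suppose the contrary, and take $y\in Y_N$ of minimal length with $\xi_y\in\overline{I}_N.$ Since $I_N$ has no component of
degree zero, $y\neq1.$ Choose $i\in\{0,\ldots,r\}$ with $l(s_iy)<l(y),$ and put
\[ y'=s_iy=ys_b,\qquad b=-y^{-1}a_i>0. \]
The alcoves $A_y$ and $A_{y'}$ have the common wall $H_b,$ and this hyperplane separates $A_y$ from $A^{\circ}.$
Both $A_y$ and $A^{\circ}$ lie in the convex open set $\Pi_N,$ so $H_b$ meets $\Pi_N.$ On the other hand, no hyperplane of
the form $\alpha_j=kN_j,$ $k\in\ZZ,$ meets $\Pi_N.$ We conclude that $y'\in Y_N$ and that
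\[ \varepsilon(b,a_j)=0\qquad(1\leq j\leq r). \]
By the Leibniz rule, $d_b(G\tau_j)=(d_{s_jb}G)\tau_j$ for all $G\in\AA_0$ and $1\leq j\leq r.$ Thus $d_b$ preserves $\F^1.$
It also preserves $I_N,$ so it induces an operator on $M$ which preserves $\overline{I}_N.$ Hence
\[ d_b\,\xi_y=\xi_{y'}+\sum_{c}\varepsilon(b,c)\,\xi_{ys_c}\in\overline{I}_N, \]
where $c$ runs over the positive affine roots different from $b$ with $c\equiv\pm b$ and $l(ys_c)=l(y)-1.$

Each $ys_c$ in this sum is different from $y'$ and has the same image in $\Gamma_N.$ By Lemma \ref{box}\,(2) it is not in
$Y_N.$ So $\xi_{ys_c}$ is either zero or one of the elements already known to lie in $\overline{I}_N.$ It follows that
$\xi_{y'}\in\overline{I}_N,$ which contradicts the choice of $y.$ \hfill$\Box$

\begin{thm}\label{main}
For every irreducible root system, every period $N$ and every field $\kk,$ the kernel of
$\varphi_N:\AA_0\rightarrow\B_N$ is generated by $\zeta_{N_1\omega_1},\ldots,\zeta_{N_r\omega_r}.$
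The subalgebra $\K_N$ of $\B_N$ generated by $[a_0],\ldots,[a_r]$ has the basis
\[ \{\varphi_N(\tau_y\tau_v)\mid y\in Y_N,\ v\in W\}. \]
Its Hilbert series and dimension are
\[ \prod_{i=1}^r\frac{[m_i+1]\,[N_ih_i]}{[m_i]},\qquad \dim\K_N=\frac{|W|^2}{f}\prod_{i=1}^rN_i . \]
\end{thm}
{\it Proof.} We know that $J_N\subset I_N,$ and that the elements $\tau_y\tau_v$ with $y\in Y_N$ and $v\in W$ span
$\AA_0/J_N.$ We have to show that they are linearly independent modulo $I_N.$

Let $1\leq i\leq r$ and $v\in W.$ The positive affine roots made negative by $v$ belong to $\Delta_+,$ and the only element of
$\Delta_+$ congruent to $\pm a_i$ is $\alpha_i.$ By (\ref{bruhat}), $d_{a_i}\tau_v$ equals $\tau_{vs_i}$ if $l(vs_i)<l(v),$ and
is zero otherwise. The Leibniz rule gives
\begin{equation}\label{lower}
d_{a_i}(\tau_y\tau_v)\equiv\tau_y\,d_{a_i}\tau_v\pmod{\F^{l(v)}}\qquad(y\in Y).
\end{equation}
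In particular $d_{a_i}\F^m\subset\F^{m-1}$ for $m\geq1.$

Suppose that $F=\sum_{y\in Y_N,\,v\in W}c_{y,v}\tau_y\tau_v$ is a nonzero element of $I_N.$ Take $u\in W$ of minimal length
such that some $c_{y,u}$ is nonzero, and choose a reduced word $u=s_{i_1}\cdots s_{i_m}.$ Applying (\ref{lower}) $m$ times, we obtain
\[ d_{a_{i_1}}\cdots d_{a_{i_m}}F\equiv\sum_{y\in Y_N}c_{y,u}\tau_y\pmod{\F^1}. \]
The left-hand side lies in $I_N,$ and this contradicts Lemma \ref{key}. Hence $I_N=J_N,$ and the stated elements form a basis.
The two formulas follow from Lemma \ref{box}\,(3) and $\sum_{v\in W}t^{l(v)}=\prod_i[m_i+1].$ \hfill$\Box$
\medskip

The ideal $J_N$ vanishes in degrees less than $\min_iN_ih_i,$ and $\varphi_N$ factors through $\Baf.$ So Theorem \ref{main}
contains the injectivity of $\AA_0\rightarrow\Baf$ proved in \cite[Theorem 3.1]{KM}. At the other extreme we have the following.

\begin{cor}
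For every irreducible Weyl group $W,$ the subalgebra of $\B_W$ generated by $[\alpha_1],\ldots,[\alpha_r]$ and $[\theta]$ has
dimension $|W|^2/f.$ In terms of $\tau_0=-[\theta]$ and $\tau_i=[\alpha_i],$ it is presented by the affine nil-Coxeter relations
together with $\zeta_{\omega_1}=\cdots=\zeta_{\omega_r}=0.$
\end{cor}

\begin{cor}
The algebra $\K_N$ is a Frobenius algebra, and $\B_N$ is a free left $\K_N$-module. In particular, the Hilbert series of
$\B_N$ is the product of that of $\K_N$ and a series with nonnegative integer coefficients.
\end{cor}
{\it Proof.} We use a theorem of Skryabin \cite{Sk}: a finite-dimensional right coideal subalgebra of a weakly finite
Hopf algebra is Frobenius, and the Hopf algebra is free over it on both sides. Here weakly finite means that one-sided
inverses of square matrices are two-sided.

The bosonization $H=\B_N\rtimes\kk\Gamma_N$ is graded with finite-dimensional components. It embeds in a product of
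finite-dimensional algebras, so it is weakly finite. It is pointed, so its antipode is bijective. The coproduct of $[a_i]$ is
$[a_i]\otimes1+s_i\otimes[a_i].$ Hence $\K_N$ is a right coideal subalgebra of the Hopf algebra $H^{\rm cop},$ and the theorem
applies. As a left $\K_N$-module, $\B_N$ is a direct summand of $H.$ It is thus a nonnegatively graded projective module over a
connected graded algebra, and so it is graded free. \hfill$\Box$

\begin{ex}
The numbers $h_i$ are as follows.
\[ \begin{array}{ll}
A_r: & i(r+1-i)\quad(1\leq i\leq r),\\
B_r: & i(2r-i)\quad(1\leq i\leq r),\\
C_r: & i(2r+1-i)\quad(1\leq i<r),\quad r(r+1)/2,\\
D_r: & i(2r-1-i)\quad(1\leq i\leq r-2),\quad r(r-1)/2,\quad r(r-1)/2,\\
E_6: & 16,\ 22,\ 30,\ 42,\ 30,\ 16,\\
E_7: & 34,\ 49,\ 66,\ 96,\ 75,\ 52,\ 27,\\
E_8: & 92,\ 136,\ 182,\ 270,\ 220,\ 168,\ 114,\ 58,\\
F_4: & 16,\ 30,\ 42,\ 22,\\
G_2: & 10,\ 6.
\end{array} \]
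The top degree of $\K_N$ is $\sum_iN_ih_i.$ For $E_8$ and $N=1,$ the algebra $\K_N\subset\B_W$ has nine generators, dimension
$696729600^2$ and top degree $1240.$
\end{ex}

\begin{ex}
In type $A_{n-1},$ the group $\Gamma_N$ is the complex reflection group $G(N,N,n),$ and $\K_N$ has Hilbert series
\[ [n]\prod_{k=1}^{n-1}[Nk(n-k)]. \]
For $N=1$ this is the series found in \cite{BLM} for the cycle. There the relations are also shown to hold in the quadratic
algebra ${\mathcal E}_n.$ A different finite-dimensional quotient of $\AA_0$ attached to $G(N,N,n),$ defined by deformed divided
difference operators, is studied by Elias, Juteau and Young \cite{EJY}.
\end{ex}

\section{Model of the Pontryagin ring}
From now on $\kk=\QQ.$ Let $G$ be the simply-connected complex group with root system $\Delta,$ let $T\subset B$ be a maximal
torus and a Borel subgroup, and let $\Gr$ be the affine Grassmannian of $G.$ Put $S=\Sym P_{\QQ},$ where $P$ is the weight lattice.
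The affine nil-Hecke algebra \cite{KK} is $\AA=S\otimes\AA_0,$ with $\Waf$ acting on $S$ through $W$ and with the commutation rule
\begin{equation}\label{commute}
\tau_x\,\eta=(x\eta)\,\tau_x+D_{\eta}\tau_x,\qquad
D_{\eta}\tau_x=\sum_{b>0,\ l(xs_b)=l(x)-1}\langle\bar b^{\vee},\eta\rangle\,\tau_{xs_b}
\end{equation}
for $\eta\in P.$ By (\ref{bruhat}),
\begin{equation}\label{dunkl}
D_{\eta}=\sum_{\alpha\in\Delta_+}\langle\alpha^{\vee},\eta\rangle\sum_{k=0}^{N_{\alpha}-1}d_{\alpha+k}.
\end{equation}
So $D_{\eta}$ preserves $I_N.$ Since $I_N$ is also $W$-graded, (\ref{commute}) shows that $S\otimes I_N$ is a two-sided ideal of $\AA.$
We call the quotient
\[ \K_N(S):=\AA/(S\otimes I_N)=S\otimes\K_N \]
the \emph{restricted affine nil-Hecke algebra}, and we denote the quotient map again by $\varphi_N.$ In the notation of \cite{KM},
this is the image of $\AA$ in the cross product of $\B_N$ and $S.$

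We identify $\xi_y,$ $y\in Y,$ with the Schubert class in the Pontryagin ring $H_*^T(\Gr)$ or $H_*(\Gr)=M.$

\begin{prop}\label{peterson}
{\rm (\cite{Pe}, \cite{La}, \cite[Theorem 6.2]{LS})}
There is an isomorphism of $S$-algebras $j$ from $H_*^T(\Gr)$ to the centralizer of $S$ in $\AA,$ such that
$j(\xi_y)\equiv\tau_y$ modulo $S\otimes\F^1.$
\end{prop}

Evaluating the coefficients in $S$ at zero gives a ring homomorphism $j_0:H_*(\Gr)\rightarrow\AA_0.$ It satisfies
$j_0(\xi)\,\xi'=\xi\xi'$ in $M,$ and $D_{\eta}j_0(\xi)=0$ for all $\eta.$

\begin{lem}\label{rigid}
Let $F$ be an element of $\F^1\subset\AA_0,$ or of $\varphi_N(\F^1)\subset\K_N.$ If $D_{\eta}F=0$ for all $\eta\in P,$ then $F=0.$
\end{lem}
{\it Proof.} We treat $\K_N.$ The proof for $\AA_0$ is the same, with $Y$ in place of $Y_N.$
By (\ref{straighten}) and Theorem \ref{main}, the space $\varphi_N(\F^m)/\varphi_N(\F^{m+1})$ has the basis $\tau_y\tau_v,$ with
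$y\in Y_N$ and $l(v)=m.$

Suppose that $F\neq0,$ and let $m\geq1$ be maximal with $F\in\varphi_N(\F^m).$ Write $F\equiv\sum_{y\in Y_N}\tau_yF_y$ modulo
$\varphi_N(\F^{m+1}),$ where each $F_y$ is a combination of the $\tau_v,$ $v\in W,$ of length $m.$ By (\ref{dunkl}) and the Leibniz rule,
\[ D_{\eta}F\equiv\sum_{y\in Y_N}\tau_y\,D_{\eta}F_y\pmod{\varphi_N(\F^m)}. \]
Hence $D_{\eta}F_y=0$ for all $y$ and $\eta.$ By the Chevalley formula, the restriction of $D_{\eta}$ to the span of the $\tau_v,$
$v\in W,$ is the transpose of multiplication by $\eta$ on $H^*(G/B,\QQ).$ This ring is generated by the classes $\eta.$
Since $m\geq1,$ it follows that every $F_y$ is zero, a contradiction. \hfill$\Box$

\begin{thm}\label{pontryagin}
$(1)$ The map $\varphi_N\circ j$ sends $H_*^T(\Gr)$ onto the centralizer of $S$ in $\K_N(S).$ The images of the $\xi_y$ with
$y\in Y_N$ form an $S$-basis of this centralizer, and all the other Schubert classes are sent to zero. \\
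$(2)$ The image $R_N$ of $\varphi_N\circ j_0:H_*(\Gr)\rightarrow\B_N$ has as a basis the images of the $\xi_y$ with $y\in Y_N.$
It is the complete intersection
\[ R_N\cong H_*(\Gr)/(\xi_{y_1},\ldots,\xi_{y_r}), \]
where $y_i\in Y$ is defined by $A_{y_i}=A^{\circ}+N_i\omega_i.$
\end{thm}
{\it Proof.} $(1)$ We first claim that an element $X\in S\otimes\varphi_N(\F^1)$ which commutes with $S$ is zero.
Otherwise, let $p$ be the lowest degree in $S$ occurring in $X.$ Write the part of $X$ of this degree as $\sum_ig_iF_i,$ with
$g_i\in S$ linearly independent. By (\ref{commute}), the part of $X\eta-\eta X$ of degree $p$ in $S$ is $\sum_ig_iD_{\eta}F_i.$
So $D_{\eta}F_i=0$ for all $\eta,$ and Lemma \ref{rigid} gives $F_i=0.$ This proves the claim.

Thus the centralizer injects into $S\otimes(\K_N/\varphi_N(\F^1))=S\otimes(M/\overline{I}_N).$ By Proposition \ref{peterson}, this
injection sends $\varphi_N(j(\xi_y))$ to the class of $\xi_y.$ By Lemma \ref{key}, these classes form a basis for $y\in Y_N$ and
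vanish for $y\notin Y_N.$ This proves (1).

$(2)$ In the same way, Lemmas \ref{rigid} and \ref{key} show that the kernel of $\varphi_N\circ j_0$ is $\overline{I}_N.$
This gives the basis. Let $\lambda=N_i\omega_i,$ so that $y_i=\pi_{\lambda}^{-1}t_{-\lambda}.$ The proof of Proposition \ref{span}
shows that $\zeta_{\lambda}\equiv\tau_{y_i}$ modulo $\F^1.$ By Proposition \ref{relations} and (\ref{dunkl}), we have
$D_{\eta}\zeta_{\lambda}=0.$ Hence $\zeta_{\lambda}=j_0(\xi_{y_i})$ by Lemma \ref{rigid}. Theorem \ref{main} and
Lemma \ref{central} now give
\[ \overline{I}_N=\sum_{i=1}^r\zeta_{N_i\omega_i}M=\sum_{i=1}^r\xi_{y_i}H_*(\Gr). \]
The rational Pontryagin ring is a polynomial ring in $r$ variables \cite{Bo2}. Since $R_N$ is finite-dimensional, the $r$
homogeneous elements $\xi_{y_i}$ form a regular sequence. \hfill$\Box$

\section{Quantum cohomology}
Let $\sigma^w,$ $w\in W,$ be the Schubert classes of $G/B.$ Write their product in the small quantum cohomology ring as
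\[ \sigma^u*\sigma^v=\sum_{w\in W,\ d\in Q^{\vee}}c_{u,v}^{w,d}\,q^d\sigma^w . \]
The coefficients are the three-point Gromov-Witten invariants of genus zero. If $c_{u,v}^{w,d}\neq0,$ then
$d=\sum_id_i\alpha_i^{\vee}$ with $d_i\geq0,$ and $l(u)+l(v)=l(w)+2\sum_id_i.$

\begin{prop}\label{qa}
{\rm (\cite{Pe}, \cite{LS})}
The assignment $\xi_{wt_{\mu}}\mapsto q^{\mu}\sigma^w,$ for $w\in W$ and $\mu\in Q^{\vee}$ with $wt_{\mu}\in Y,$ defines an injective
ring homomorphism from $H_*(\Gr)$ to $QH^*(G/B)[q_1^{-1},\ldots,q_r^{-1}].$ The coefficients of $j_0(\xi_y)$ in the basis
$\{\tau_x\}$ are nonnegative integers.
\end{prop}

For $y\in Y$ we put $X_y:=\varphi_N(j_0(\xi_y))\in\B_N.$ Let $\kappa$ be the sum of the negative coroots.

\begin{cor}
The elements $X_y,$ $y\in Y_N,$ commute and are linearly independent. Each of them is a nonnegative integral combination of
monomials in $[a_0],\ldots,[a_r].$ If $N$ is a constant with $N\geq3|\Delta_+|+5,$ then for all $u,v\in W$ we have
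\[ X_{ut_{\kappa}}X_{vt_{\kappa}}=\sum_{w,d}c_{u,v}^{w,d}\,X_{wt_{2\kappa+d}}, \]
and the index $wt_{2\kappa+d}$ of every term with nonzero coefficient belongs to $Y_N.$ Thus all the invariants
$c_{u,v}^{w,d}$ are determined by the multiplication in $\B_N.$
\end{cor}
{\it Proof.} The first two assertions follow from Theorem \ref{pontryagin} and Proposition \ref{qa}.
We have $A_{wt_{\mu}}=w^{-1}(A^{\circ})-\mu,$ and every root takes values in $(-1,1)$ on $w^{-1}(A^{\circ}).$
Since $\langle\kappa,\alpha_i\rangle=-2,$ the elements $ut_{\kappa}$ and $vt_{\kappa}$ lie in $Y_N.$
Proposition \ref{qa} then gives the product formula, and shows that $wt_{2\kappa+d}\in Y$ whenever $c_{u,v}^{w,d}\neq0.$
In that case $\sum_jd_j\leq|\Delta_+|.$ On the alcove of $wt_{2\kappa+d}$ we therefore have
\[ \alpha_i<5-\langle d,\alpha_i\rangle\leq5+3\sum_jd_j\leq N. \]
Hence this element lies in $Y_N.$ \hfill$\Box$

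\begin{rem}
The model of $QH^*(Fl_n)$ in \cite{FK} requires a deformation of the relations $[ij]^2=0.$ The algebra $\B_N$ is not deformed.
The degree $d$ is recorded instead by the grading by the finite group $\Gamma_N,$ whose order grows with $N.$
\end{rem}

\begin{thebibliography}{99}
\bibitem{AAHLRV} N. Andruskiewitsch, I. Angiono, I. Heckenberger, S. Lentner, C. Reiher and L. Vendramin,
{\it Higher Fomin-Kirillov algebras are infinite-dimensional,} arXiv:2610.10144.
\bibitem{Ba} Y. Bazlov, {\it Nichols-Woronowicz algebra model for Schubert calculus on Coxeter groups,}
J. Algebra {\bf 297} (2006), 372--399.
\bibitem{BL} D. J. Benson and K. J. Lim, {\it Simple modules for affine nilCoxeter algebras,} arXiv:2607.24247.
\bibitem{BLM} J. Blasiak, R. I. Liu and K. M\'esz\'aros, {\it Subalgebras of the Fomin-Kirillov algebra,}
J. Algebraic Combin. {\bf 44} (2016), 785--829.
\bibitem{Bo1} R. Bott, {\it An application of the Morse theory to the topology of Lie-groups,}
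Bull. Soc. Math. France {\bf 84} (1956), 251--281.
\bibitem{Bo2} R. Bott, {\it The space of loops on a Lie group,} Michigan Math. J. {\bf 5} (1958), 35--61.
\bibitem{EJY} B. Elias, D. Juteau and B. Young, {\it Frobenius extensions and the exotic nilCoxeter algebra for $G(m,m,3),$}
preprint, 2024.
\bibitem{FK} S. Fomin and A. N. Kirillov, {\it Quadratic algebras, Dunkl elements, and Schubert calculus,}
Advances in Geometry, Progr. Math. {\bf 172}, Birkh\"auser, 1999, 147--182.
\bibitem{KM} A. N. Kirillov and T. Maeno, {\it Affine nil-Hecke algebras and braided differential structure on affine Weyl groups,}
arXiv:1008.3593.
\bibitem{KK} B. Kostant and S. Kumar, {\it The nil Hecke ring and cohomology of $G/P$ for a Kac-Moody group $G,$}
Adv. Math. {\bf 62} (1986), 187--237.
\bibitem{La} T. Lam, {\it Schubert polynomials for the affine Grassmannian,} J. Amer. Math. Soc. {\bf 21} (2008), 259--281.
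\bibitem{LS} T. Lam and M. Shimozono, {\it Quantum cohomology of $G/P$ and homology of affine Grassmannian,}
Acta Math. {\bf 204} (2010), 49--90.
\bibitem{Lee} S. J. Lee, {\it A counterexample to the Fomin-Kirillov nonnegativity conjecture,} arXiv:2612.30228.
\bibitem{MS} A. Milinski and H.-J. Schneider, {\it Pointed indecomposable Hopf algebras over Coxeter groups,}
Contemp. Math. {\bf 267} (2000), 215--236.
\bibitem{Pe} D. Peterson, {\it Quantum cohomology of $G/P,$} lectures at M.I.T., 1997.
\bibitem{Sk} S. Skryabin, {\it Projectivity and freeness over comodule algebras,}
Trans. Amer. Math. Soc. {\bf 359} (2007), 2597--2623.
\end{thebibliography}
\end{document}
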